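\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
}

\def\Q{{\mathbb Q}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\tr[1]{\mathsf{#1}}

\allowdisplaybreaks

\title{Davenport--Zannier Pairs of Unitrees:\\ a Short Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em Davenport--Zannier pair}\/ consists of two polynomials with prescribed
multiplicities of roots whose difference has the least possible degree. Pakovich
and Zvonkin found the pairs corresponding to all {\em unitrees}: there are ten
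infinite series and ten sporadic cases. We give a shorter and more elementary
proof of their formulas.

Five of the series, including all those expressed by Jacobi polynomials, come from
one fact: the $\nu$th derivative of a Laurent series has no terms
$x^{-1},\ldots,x^{-\nu}$. The series of forks, originally obtained by computer
algebra, comes from a one-line identity for quadratic polynomials. A count of poles
shows, for all the cases at once, that the roots never collide. We also correct a
sign in one sporadic pair.
\end{abstract}


\section{Introduction}

Fix partitions $\al=(\al_1,\ldots,\al_p)$ and $\be=(\be_1,\ldots,\be_q)$ of the
same integer $n$, and consider complex polynomials
\begin{equation}\label{PQ}
P = c\prod_{i=1}^p (x-a_i)^{\al_i}, \qquad
Q = c\prod_{j=1}^q (x-b_j)^{\be_j}, \qquad c\ne 0.
\end{equation}
As in \cite{PZ2}, the parts of $\al$ and $\be$, taken together, are assumed to
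have no common divisor greater than~1.

\begin{definition}[DZ-pair]
Polynomials \eqref{PQ} form a {\em Davenport--Zannier pair}, or {\em DZ-pair},
with the {\em passport}\/ $(\al,\be)$ if the $p+q$ points $a_i,b_j$ are distinct and
$$
\deg\,(P-Q) = n+1-(p+q).
$$
Two pairs are {\em equivalent}\/ if they differ by an affine change of $x$ and by a
common constant factor.
\end{definition}

\begin{definition}[Weighted tree, unitree]
A {\em weighted tree}\/ is a plane tree, properly colored in black and white, with
a positive integer weight on each edge. The degree of a vertex is the total weight
of the edges meeting at it, and the lists of black and of white degrees form the
passport of the tree. A {\em unitree}\/ is a weighted tree determined by its passport.
\end{definition}

Two results of \cite{PZ1} set up the problem. First, the equivalence classes of
DZ-pairs with a given passport correspond bijectively to the weighted trees with this
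passport. Second, up to the exchange of colors, every unitree belongs to one of ten
series $\tr A,\ldots,\tr J$ or is one of ten sporadic trees $\tr K,\ldots,\tr T$.
We need only their passports, which are collected in Table~\ref{tab}. These two
results provide no formulas for the polynomials. The formulas are the main result
of Pakovich and Zvonkin's second paper \cite{PZ2}, which can be stated as follows.

\begin{table}[htbp]
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l|c}
Series & $\al$ & $\be$ & Range & Prop. \\ \hline
$\tr A$ & $[ks+t]$ & $[t]\,[s]^k$ & $k\ge0$ & \ref{A} \\
$\tr B,\tr E$ even & $[kd+s]\,[ld+t]\,[d]^{r-1}$ & $[d]^{k+l+r}$
        & $k,l\ge0$, $r\ge1$ & \ref{E} \\
$\tr B,\tr E$ odd & $[kd+s]\,[d]^{l+r}$ & $[ld+s]\,[d]^{k+r}$ & $k,l,r\ge0$ & \ref{E} \\
$\tr C$ & $[ks+t]\,[s]^l$ & $[ls+t]\,[s]^k$ & $k,l\ge0$ & \ref{E} \\
$\tr D$ & $[2s+t]^2$ & $[s+t]^2\,[s]^2$ & & \ref{D} \\
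$\tr F$ & $[l]\,[m]^{k-1}$ & $[k]\,[1]^{n-k}$ & $k,l,m\ge1$ & \ref{FG} \\
$\tr G$ & $[m]^{k-1}$ & $[k]\,[1]^{n-k}$ & $k,m\ge2$ & \ref{FG} \\
$\tr H$ & $[k]\,[l]\,[1]^{k+l-2}$ & $[2]^{k+l-1}$ & $k,l\ge1$ & \ref{HI} \\
$\tr I$ & $[k]^2\,[1]^{4k-3}$ & $[3]^{2k-1}$ & $k\ge1$ & \ref{HI} \\
$\tr J$ & $[4]\,[2k+1]^2$ & $[2]^{2k+3}$ & $k\ge0$ & \ref{J}
\end{tabular}

\medskip

\begin{tabular}{lllll}
$\tr K$: $(3^21^2,2^4)$ & $\tr L$: $(3^3,2^41^1)$ & $\tr M$: $(3^31^1,2^5)$ &
$\tr N$: $(3^4,2^6)$ & $\tr O$: $(5^4,2^{10})$ \\
$\tr P$: $(5^3,3^5)$ & $\tr Q$: $(3^31^5,2^7)$ & $\tr R$: $(3^6,2^9)$ &
$\tr S$: $(3^42^1,2^7)$ & $\tr T$: $(3^8,2^{12})$
\end{tabular}
\end{center}
\caption{Passports of unitrees. An exponent shows how many times a part is repeated.
The integers $s,t\ge1$ are coprime, and $d=s+t$. For small parameters the rows
overlap. The sporadic trees are treated in Proposition~\ref{spor}.}\label{tab}
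\end{table}

\begin{theorem}[DZ-pairs of unitrees]\label{main}
For every passport of\/ {\rm Table~\ref{tab}}, the polynomials $P,Q\in\Q[x]$ written
out in the corresponding proposition form a DZ-pair with this passport. Hence, up to
equivalence and to the exchange of $P$ and $Q$, these propositions give the DZ-pair
of every unitree.
\end{theorem}

{\bf The purpose of this paper is a short and elementary proof of
Theorem~\ref{main}.} The results of \cite{PZ1} are used only to pass from the first
sentence of the theorem to the second. The first sentence is proved from scratch,
with the binomial series and the rules of differentiation.

Two lemmas are proved in Sect.~\ref{sec:prelim}. The series $\tr A$, $\tr J$, $\tr B$,
$\tr C$, $\tr E$ are special cases of the second lemma (Sects.~\ref{sec:AJ}
and~\ref{sec:E}). The series $\tr D$ is treated in Sect.~\ref{sec:D}, the series
$\tr F$ to $\tr I$ in Sect.~\ref{sec:FI}, and the sporadic trees in
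Sect.~\ref{sec:spor}. We do not discuss the further examples of \cite{PZ2} which are
not unitrees.


\section{Preliminaries}\label{sec:prelim}

\subsection{Earlier work}

The subject began in 1965 with a question of Birch, Chowla, Hall, and Schinzel
\cite{BCHS} about the degree of $A^3-B^2$. Davenport \cite{Dav} obtained the lower
bound, Stothers \cite{Sto} showed in 1981 that it is sharp in every degree, and
Zannier \cite{Zan} extended both results to arbitrary multiplicities in 1995. Pairs
of pure powers over $\Q$ were studied in 2010 by Beukers and Stewart \cite{BS}.

The list for unitrees appeared in 2015 in \cite{PZ2}. It is also the subject of
Ch.~6 of the monograph \cite{APZ}; all our comparisons are with the 2015 preprint.
Three steps there carry most of the work.
\begin{itemize}
\item   The series $\tr B$, $\tr C$, $\tr E$ rest on a relation between two Jacobi
        polynomials. It is proved by transforming the Jacobi differential equation,
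        continuing a solution analytically, and computing the exponents at infinity.
        The model for this is Zagier's proof of a formula of Magot, see Ch.~2
        of~\cite{LZ}. Van Hoeij and Vidunas \cite[\S5.3]{HV} explain the appearance
        of Jacobi polynomials by pull-backs of hypergeometric equations.
\item   The series $\tr D$ is obtained by solving a polynomial system with parameters
        in Maple.
\item   The series $\tr J$ requires a separate calculation with Taylor coefficients.
\end{itemize}
We replace the first and the third step by Lemma~\ref{gap}, and the second by
identity~\eqref{fork}. In addition, Lemma~\ref{count} shows that the constructed
polynomials are coprime and have exactly the prescribed multiplicities, which is not
checked directly in \cite{PZ2}.

The tools themselves are old. Lemma~\ref{count} is a form of the usual
logarithmic-derivative proof of the Mason--Stothers inequality; for the use of
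logarithmic derivatives in computing Belyi functions see \cite[\S2.1]{HV}. The
Rodrigues formula is a standard source of Pad\'e approximants (see \cite{Kaw} for a
general version), and the approximants to the binomial function go back to Jacobi,
Laguerre and Pad\'e (see \cite[\S5.2]{BKSV}). For the easy series we keep the shortest
arguments we know: those of \cite{PZ2} for $\tr A$, $\tr H$, $\tr I$, and that of
Vidunas \cite[\S5.1]{Vid} for $\tr F$, $\tr G$. Unitrees with all weights equal to~1
are also treated in \cite{Cam}. None of the polynomials below is new.

\subsection{Counting poles}

\begin{lemma}[Roots do not collide]\label{count}
Let $P\ne Q$ be as in \eqref{PQ}, where the points $a_i,b_j$ are not assumed to be
distinct. Suppose that one of the following conditions holds, with $x\to\infty$ in
the last two:
\begin{itemize}
\item[\rm (i)]   $\deg\,(P-Q)\le n+1-(p+q)$;
\item[\rm (ii)]  $P/Q=1+O(x^{1-(p+q)})$;
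\item[\rm (iii)] $P'/P-Q'/Q=O(x^{-(p+q)})$.
\end{itemize}
Then $(P,Q)$ is a DZ-pair with the passport $(\al,\be)$.
\end{lemma}

\paragraph{Proof.} Put $e=n-\deg\,(P-Q)\ge1$. Then $P/Q=1+\ga x^{-e}+\ldots$ with
$\ga\ne0$, and the logarithmic derivative of $P/Q$ is
$$
\sum_{i=1}^p\frac{\al_i}{x-a_i}-\sum_{j=1}^q\frac{\be_j}{x-b_j}
= -e\ga\,x^{-e-1}+\ldots
$$
So each of the three conditions says that $e+1\ge p+q$. Let $h$ be the number of
distinct points among the $a_i,b_j$. The left-hand side is a non-zero polynomial
divided by a polynomial of degree $h$, whence $e+1\le h\le p+q$. Therefore
$e+1=h=p+q$.
\hfill$\Box$

\bigskip

Thus, when counting $p$ and $q$, we may treat a factor $A^d$ as $\deg A$ roots of
multiplicity $d$ without knowing anything about the roots of $A$. Roots are counted
in this way throughout the paper.

\subsection{The polynomial part of a derivative}

By a {\em Laurent series of degree $N$}\/ we mean a series
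$\Phi=\sum_{i\le N}c_ix^i$, with integer exponents and $c_N\ne0$, which converges for
large $|x|$. Its {\em polynomial part}\/ is the only polynomial $B$ such that
$\Phi-B\to0$ at infinity, so it may be computed in any affine coordinate. Fractional
powers are taken to be positive for large positive $x$, and are expanded by the
binomial formula.

\begin{lemma}[Truncated derivative]\label{gap}
Let $\Phi$ be a Laurent series of degree $N\ge0$ which is not a polynomial, and let
$B$ be its polynomial part. Suppose that, for some integers $\nu\ge0$ and $d\ge1$,
\begin{itemize}
\item[\rm (a)] $\Phi$ is the $\nu$th derivative of a Laurent series;
\item[\rm (b)] $\Phi^d=U/V$, where $U$ and $V$ are polynomials written as products
               with $\nu+2$ roots in all.
\end{itemize}
Then $P=U$ and $Q=VB^d$ form a DZ-pair. Its passport consists of the multiplicities
written in $U$ and $V$, together with $N$ additional parts of $\be$ equal to $d$.
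\end{lemma}

\paragraph{Proof.} Differentiating $\nu$ times annihilates $1,x,\ldots,x^{\nu-1}$,
so $\Phi$ has no terms $x^{-\nu},\ldots,x^{-1}$. Hence
$\Phi/B=1+\ga x^{-e}+\ldots$ with $\ga\ne0$ and $e\ge N+\nu+1$, and
$$
P/Q=(\Phi/B)^d=1+d\ga\,x^{-e}+\ldots
$$
In particular, $P$ and $Q$ are different and have the same leading term. As
$p+q=N+\nu+2$, Lemma~\ref{count}\,(ii) applies.
\hfill$\Box$


\section{Stars and the series $\tr J$}\label{sec:AJ}

These two series correspond to $\nu=0$ and $\nu=1$.

\begin{proposition}[Series $\tr A$]\label{A}
The DZ-pair is $P=x^{ks+t}$, $Q=(x-1)^tB^s$, where
$$
B=\sum_{i=0}^k\binom{t/s+i-1}{i}x^{k-i}.
$$
\end{proposition}

\paragraph{Proof.} The polynomial $B$ is the polynomial part of
$\Phi=x^k(1-1/x)^{-t/s}$, and $\Phi^s=x^{ks+t}/(x-1)^t$ is not a polynomial. Apply
Lemma~\ref{gap} with $\nu=0$, $d=s$.
\hfill$\Box$

\begin{proposition}[Series $\tr J$]\label{J}
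The DZ-pair is
$$
P=(x+1)^4(x^2+2k+4)^{2k+1}, \qquad Q=B^2,
$$
where $B$ is the polynomial part of $\sqrt P$.
\end{proposition}

\paragraph{Proof.} The series $\Phi=\sqrt P$ has degree $2k+3$ and rational
coefficients. It is not a polynomial since $2k+1$ is odd. By the product rule,
$$
\frac{d}{dx}\left[\left(\frac{x}{2k+4}+\frac{2}{2k+3}\right)(x^2+2k+4)^{k+3/2}\right]
=(x+1)^2(x^2+2k+4)^{k+1/2}=\Phi.
$$
The polynomial $P$ has three roots, so Lemma~\ref{gap} applies with $\nu=1$, $d=2$,
$V=1$.
\hfill$\Box$


\section{Brushes and the Rodrigues formula}\label{sec:E}

\subsection{Jacobi polynomials at infinity}

Put $u=(x-1)/2$ and $v=(x+1)/2=u+1$. For arbitrary $a,b$, the Jacobi polynomial is
\begin{equation}\label{jac}
J_\nu(a,b,x)=\sum_{i=0}^\nu\binom{\nu+a+b+i}{i}\binom{\nu+a}{\nu-i}u^i,
\end{equation}
and the classical Rodrigues formula \cite[\S4.3]{Sze} reads
\begin{equation}\label{rod}
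u^av^b\,J_\nu(a,b,x)=\frac{1}{\nu!}\,\frac{d^\nu}{du^\nu}\left(u^{\nu+a}v^{\nu+b}\right).
\end{equation}
No restriction on $a,b$ is needed here. Indeed, by the Leibniz rule the right-hand
side is $u^av^b$ times the coefficient of $\xi^\nu$ in
$(1+v\xi)^{\nu+a}(1+u\xi)^{\nu+b}$, and writing $1+v\xi=(1+u\xi)+\xi$ turns this
coefficient into \eqref{jac}.

\begin{lemma}\label{jacobi}
Let $\nu,N\ge0$ be integers, and let $a,b\in\Q$ satisfy $a+b=N-\nu$. Then
$A=J_\nu(a,b,x)$ and $B=J_N(-a,-b,x)$ have degrees $\nu$ and $N$. The function
$\Phi=u^av^bA$ is the $\nu$th derivative of a Laurent series, and its polynomial
part is~$B$. If $b\notin\{-\nu,-\nu+1,\ldots,N\}$, then $\Phi\ne B$.
\end{lemma}

\paragraph{Proof.} By \eqref{jac}, the coefficients of $u^\nu$ in $A$ and of $u^N$
in $B$ are both equal to $\binom{\nu+N}{\nu}\ne0$. Insert into \eqref{rod} the
binomial series
$$
u^{\nu+a}v^{\nu+b}=u^{\nu+N}(1+1/u)^{\nu+b}=\sum_{i\le N}\binom{\nu+b}{N-i}u^{\nu+i}.
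$$
The result is
$$
\Phi=\sum_{i\le N}\binom{\nu+i}{\nu}\binom{\nu+b}{N-i}u^i.
$$
Since $N-a-b=\nu$ and $N-a=\nu+b$, the terms with $i\ge0$ are exactly those of
formula \eqref{jac} for $J_N(-a,-b,x)$. The term with $i=-\nu-1$ has the coefficient
$(-1)^\nu\binom{\nu+b}{N+\nu+1}$, which vanishes only for the excluded values of $b$.
\hfill$\Box$

\subsection{Series $\tr B$, $\tr C$ and $\tr E$}

The chains $\tr B$ are the double brushes $\tr E$ with $k=l=0$. In the notation of
\cite{PZ2}, the even case covers $B_2,E_2,E_4$, and the odd case covers $B_1,E_1,E_3$.

\begin{proposition}[Series $\tr B$, $\tr C$, $\tr E$]\label{E}
Let $A=J_\nu(a,b,x)$ and $B=J_N(-a,-b,x)$, with the following parameters:
$$
\begin{array}{l|c|c|c|c|c}
 & d & a & b & \nu & N \\ \hline
\tr B,\tr E\ \mbox{\rm even} & s+t & l+t/d  & k+s/d & r-1 & k+l+r \\
\tr B,\tr E\ \mbox{\rm odd}  & s+t & -l-s/d & k+s/d & l+r & k+r \\
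\tr C                        & s   & -l-t/d & k+t/d & l   & k
\end{array}
$$
The DZ-pair is $P=u^{ad}v^{bd}A^d$, $Q=B^d$ in the first row, and it is
$P=v^{bd}A^d$, $Q=u^{-ad}B^d$ in the other two rows.
\end{proposition}

\paragraph{Proof.} In each row $a+b=N-\nu$. In the first two rows $b$ is not an
integer, and in the third row $b>N$. Thus all the conclusions of Lemma~\ref{jacobi}
hold. The exponents $ad$ and $bd$ are non-zero integers, so
$\Phi^d=u^{ad}v^{bd}A^d$ is a quotient of polynomials with $\nu+2$ roots in all.
Apply Lemma~\ref{gap}.
\hfill$\Box$

\begin{example}
For the even chain with $s=1$, $t=2$, $r=2$ we have $\nu=1$. The series to be
differentiated is
$$
u^{5/3}v^{4/3}=u^3+\tfrac43u^2+\tfrac29u-\tfrac4{81}+\tfrac5{243}u^{-1}+\ldots,
$$
and its derivative is
$$
u^{2/3}v^{1/3}\left(3u+\tfrac53\right)=3u^2+\tfrac83u+\tfrac29-\tfrac5{243}u^{-2}+\ldots
$$
After clearing denominators, the resulting pair satisfies
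$$
27u^2(u+1)(9u+5)^3-(27u^2+24u+2)^3=-405u^2-288u-8.
$$
\end{example}


\section{Forks and three quadratic polynomials}\label{sec:D}

\begin{proposition}[Series $\tr D$]\label{D}
The DZ-pair is $P=A_1^{2s+t}$, $Q=A_2^{s+t}A_3^s$, where
\begin{align*}
A_1 &= x^2-(3s+t)(3s+2t), \\
A_2 &= (x-3s)^2-t(3s+2t), \\
A_3 &= (x+3s+3t)^2+t(3s+t).
\end{align*}
\end{proposition}

\paragraph{Proof.} The roots of $A_1$ are real and those of $A_3$ are not, so
$P\ne Q$. A shift of the variable makes the three polynomials look alike. Put $y=x+t$ and
$$
(\rho_1,\rho_2,\rho_3)=(t,\ 3s+t,\ -3s-2t), \qquad (w_1,w_2,w_3)=(2s+t,\ -s-t,\ -s).
$$
Then $P/Q=\prod A_i^{w_i}$, we have $A_i=(y-\rho_i)^2+\rho_j\rho_k$ for
$\{i,j,k\}=\{1,2,3\}$, and
\begin{equation}\label{sums}
\sum\rho_i=0, \qquad \sum w_i=0, \qquad \sum w_i\rho_i=0.
\end{equation}
Let $\sigma=\rho_1\rho_2+\rho_1\rho_3+\rho_2\rho_3$ and $\tau=\rho_1\rho_2\rho_3$.
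The first of these relations gives $\rho_j\rho_k-\rho_i^2=\sigma$, and therefore
\begin{equation}\label{fork}
(y+\rho_i)A_i=(y-\rho_i)(y^2-\rho_i^2)+(y+\rho_i)\rho_j\rho_k
=(y-\rho_i)(y^2+\sigma)+2\tau.
\end{equation}
Note that $y-\rho_i=A_i'/2$, and divide by $A_i$:
$$
\frac{y^2+\sigma}{2}\cdot\frac{A_i'}{A_i}=y+\rho_i-\frac{2\tau}{A_i}
=y+\rho_i-\frac{2\tau}{y^2}-\frac{4\tau\rho_i}{y^3}+O(y^{-4}).
$$
Multiply by $w_i$ and sum over $i$. By \eqref{sums}, only the error term survives on
the right. Hence $P'/P-Q'/Q=O(x^{-6})$, and Lemma~\ref{count}\,(iii) applies with
$p+q=6$.
\hfill$\Box$


\section{Series $\tr F$ to $\tr I$: differences of degree at most one}\label{sec:FI}

For these series the difference $P-Q$ is prescribed in advance, and only
divisibility has to be checked.

\subsection{Series $\tr F$ and $\tr G$}

\begin{proposition}\label{FG}
For the series $\tr G$, put $l=-1$. In both series, let $A$ be the monic polynomial
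proportional to $\sum_{i=0}^{k-1}\binom{l/m+i-1}{i}x^i$. The DZ-pairs are
$$
\begin{array}{lll}
\tr F: & P=(x-1)^lA^m, & Q=P-(-1)^lA(0)^m; \\[1mm]
\tr G: & P=A^m,        & Q=P-A(0)^m(1-x).
\end{array}
$$
\end{proposition}

\paragraph{Proof.} The number $l/m$ is neither zero nor a negative integer, so
$\deg A=k-1$; also $A(0)\ne0$. As $x\to0$ we have $A=A(0)(1-x)^{-l/m}+O(x^k)$, and thus
$$
(1-x)^lA^m=A(0)^m+O(x^k).
$$
In both cases it follows that $x^k$ divides $Q$, and we count $q=1+(n-k)$. For $\tr F$
we have $p=k$ and $\deg\,(P-Q)=0$. For $\tr G$ we have $p=k-1$ and $\deg\,(P-Q)=1<n$.
Lemma~\ref{count}\,(i) applies.
\hfill$\Box$

\begin{remark}
The coefficients $c_i$ of $A$ satisfy $(mi+l)\,c_i=m(i+1)\,c_{i+1}$ for
$0\le i\le k-2$, which is how $A$ is described in \cite{PZ2}. The series $\tr F$ was
first computed by Adrianov \cite{Adr}. The truncation argument, with negative
exponents allowed, is given in \cite[\S5.1]{Vid}.
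\end{remark}

\subsection{Series $\tr H$ and $\tr I$}

\begin{proposition}\label{HI}
The DZ-pairs are $(P,Q)=(P,P-1)$, where
\begin{align*}
\tr H:\quad & P=4S(1-S), &
S&=\frac{\int_0^x\xi^{k-1}(1-\xi)^{l-1}d\xi}{\int_0^1\xi^{k-1}(1-\xi)^{l-1}d\xi}\,; \\
\tr I:\quad & P=1-S^3, &
S&=-\frac12+\frac{\int_0^x(1+\xi^2/3)^{k-1}d\xi}{2\int_0^1(1-\eta^2)^{k-1}d\eta}\,.
\end{align*}
\end{proposition}

\paragraph{Proof.} Clearly $S\in\Q[x]$. For $\tr H$, the degree of $S$ is $k+l-1$,
the polynomial $P$ is divisible by $x^k(1-x)^l$, and $Q=-(2S-1)^2$. We count $p=k+l$
and $q=k+l-1$.

For $\tr I$, the degree of $S$ is $2k-1$. The substitution $\xi=\pm\sqrt{-3}\,\eta$
gives $S(\pm\sqrt{-3})=(-1\pm\sqrt{-3})/2$, a cube root of unity. Since $S'$ vanishes
to order $k-1$ at these two points, $(x^2+3)^k$ divides $P$. Moreover, $Q=-S^3$. We
count $p=4k-1$ and $q=2k-1$.

In both cases $p+q=n+1$, and Lemma~\ref{count}\,(i) applies.
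\hfill$\Box$


\section{Sporadic trees}\label{sec:spor}

These ten pairs are taken from \cite{PZ2}, where $\tr O$ and $\tr P$ are credited to
\cite{BS}. As in \cite{PZ2}, their verification is a finite calculation with integers.
Lemma~\ref{count} lets us do it without expanding the powers or looking for common roots.

\begin{proposition}[Trees $\tr K$ to $\tr T$]\label{spor}
The DZ-pairs are as follows.
{\small
\begin{align*}
\tr K:\quad P&=(x^2-5x+1)^3(x^2-13x+49), \\*
            Q&=(x^4-14x^3+63x^2-70x-7)^2; \\[1mm]
\tr L:\quad P&=(x^3-16x^2+160x-384)^3, \\*
            Q&=x\,(x^4-24x^3+336x^2-2240x+8064)^2; \\[1mm]
\tr M:\quad P&=x\,(x^3-36x^2+540x-2592)^3, \\*
            Q&=(x^5-54x^4+1296x^3-15\,552x^2+87\,480x-104\,976)^2; \\[1mm]
\tr N:\quad P&=x^3(x^3-8)^3, \qquad Q=(x^6-12x^3+24)^2; \\[1mm]
\tr O:\quad P&=(x^4+6x^2+64x-55)^5, \\*
            Q&=(x^{10}+15x^8+160x^7-70x^6+1440x^5+6510x^4 \\*
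             &\qquad -11\,040x^3+26\,805x^2+40\,160x-226\,797)^2; \\[1mm]
\tr P:\quad P&=(x^3+9x+9)^5, \qquad Q=(x^5+15x^3+15x^2+45x+90)^3; \\[1mm]
\tr Q:\quad P&=(x^3+15x+16)^3(x^5+39x^3+64x^2+384x+1872), \\*
            Q&=(x^7+42x^5+56x^4+525x^3+1680x^2+1792x+6456)^2; \\[1mm]
\tr R:\quad P&=(x^6-16x^4+160x^2-384)^3, \\*
            Q&=x^2(x^8-24x^6+336x^4-2240x^2+8064)^2; \\[1mm]
\tr S:\quad P&=x^2(x^4+24x^3+176x^2-2816)^3, \\*
            Q&=(x^7+36x^6+480x^5+2304x^4-3840x^3 \\*
             &\qquad -55\,296x^2-14\,336x+221\,184)^2; \\[1mm]
\tr T:\quad P&=(x^8+84x^6+176x^5+2366x^4+13\,536x^3+26\,884x^2 \\*
             &\qquad +218\,864x+268\,777)^3, \\*
            Q&=(x^{12}+126x^{10}+264x^9+6195x^8+31\,392x^7+163\,956x^6 \\*
             &\qquad +1\,260\,528x^5+3\,531\,639x^4+19\,770\,400x^3 \\*
             &\qquad +62\,912\,622x^2+94\,024\,776x+291\,742\,453)^2.
\end{align*}
}
\end{proposition}

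\paragraph{Proof.} Let $\Delta$ be the product of the displayed factors of $P$ and
$Q$, each taken to the first power, so that $\deg\Delta=p+q$. By
Lemma~\ref{count}\,(iii), it is enough to see that the polynomial
$W=\Delta\cdot(P'/P-Q'/Q)$ is a non-zero constant.

For $\tr K$ and $\tr Q$ we have $P=A^3C$, $Q=B^2$, and $W=(3A'C+AC')B-2ACB'$. In the
other eight cases $P=x^\varepsilon A^\lambda$ and $Q=x^\delta B^\mu$, with
$A=\sum A_ix^i$ and $B=\sum B_jx^j$. Then the sum
\begin{equation}\label{bilinear}
\sum_{i,j}(\varepsilon-\delta+\lambda i-\mu j)\,A_iB_j\,x^{i+j}
\end{equation}
equals $xW$ if $\varepsilon=\delta=0$, and equals $W$ otherwise. Substituting the
coefficients, we obtain the following values of $W$:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\tr K & \tr L & \tr M & \tr N & \tr O \\
2^6\cdot3^3\cdot7 & 2^{14}\cdot3^3\cdot7 & 2^9\cdot3^{12} & -2^6\cdot3^2 &
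-2^{20}\cdot5\cdot13 \\ \hline
\tr P & \tr Q & \tr R & \tr S & \tr T \\
3^4\cdot5\cdot7 & 2^7\cdot3^{12}\cdot7 & 2^{15}\cdot3^3\cdot7 &
-2^{22}\cdot3^3\cdot11 & 2^{38}\cdot3^3\cdot19
\end{array}
$$
\hfill$\Box$

\bigskip

All the passports of Table~\ref{tab} have now been treated, and Theorem~\ref{main}
is proved.

\begin{remark}[A sign for the tree $\tr M$]
In the preprint \cite{PZ2}, the constant term $B_0$ for the tree $\tr M$ is printed as
$+104\,976$. The coefficient of $x$ in \eqref{bilinear} is
$4\cdot540\,B_0+2592\cdot87\,480$, and it must vanish. So the correct value is
$B_0=-104\,976$.
\end{remark}


\end{document}
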